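\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cs}{2^\omega}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\es}{\langle\rangle}
\newcommand{\MLR}{\mathrm{MLR}}
\newcommand{\WR}{\mathrm{W2R}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\PCR}{\mathrm{PCR}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\LR}{\mathrm{LR}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\High}{\mathrm{High}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title{A dichotomy for relative\\ computable randomness}
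\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $A\leq_\CR B$ if every sequence that is computably random relative to $B$ is computably random relative to $A$. Bienvenu and Miller expressed this relation, along with many lowness notions, as a covering property of open sets. Nies asked whether it is Turing reducibility, and Liu showed that it is not. We prove that $A\leq_\CR B$ if and only if either $A\leq_T B$, or every sequence that is computably random relative to $B$ is Martin-L\"of random relative to $A$. It follows that two oracles have the same computably random sequences exactly when they are Turing equivalent, and that $\leq_\CR$ agrees with $\leq_T$ below every oracle outside $\High(\CR,\MLR)$.

When both alternatives fail, one $A$-computable selection rule extracts any prescribed sequence from some sequence that is partial computably random relative to $B$. So the class of Church stochastic sequences also determines the degree of the oracle. The same rule shows that $A$ is $K$-trivial as soon as every weakly $2$-random sequence is Church stochastic relative to $A$.

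The last section answers a question of Greenberg, Miller and Nies: the continuous covering property, even in its strong form, does not imply $\High(\CR,\MLR)$.
\end{abstract}

\section{Introduction}

We begin with a guide to the paper. The rest of this section fixes notation, recalls the randomness notions involved and describes earlier work. Section~\ref{sec:covers} starts from the open cover characterizations of Bienvenu and Miller~\cite{BM} and attaches a selection rule to each oracle. Section~\ref{sec:main} contains the main lemma: an oracle $B$ that can keep us from steering this rule must either compute $A$ or cover the sequences that are not Martin-L\"of random relative to $A$.

Section~\ref{sec:apps} draws the consequences. In Section~\ref{ssec:red} we prove the main theorem, that for all oracles $A$ and $B$,
\begin{equation}\label{eq:main}
\CR^B\subseteq\CR^A\quad\Longleftrightarrow\quad A\leq_T B\ \text{ or }\ \CR^B\subseteq\MLR^A .
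\end{equation}
In Section~\ref{ssec:low} we deduce that $\CR^A=\CR^B$ only if $A\equiv_T B$, and likewise for a whole interval of randomness notions. Section~\ref{ssec:w2r} strengthens the equalities $\Low(\WR,\CR)=\Low(\MLR,\CR)=\Low(\MLR)$, which were given short proofs in~\cite{BM}. Section~\ref{sec:high} concerns the second alternative in~\eqref{eq:main}. There we separate $\High(\CR,\MLR)$ from the continuous covering property.

\subsection{Basic notation}

The empty string is $\es$, and $\preceq$ is the prefix relation. The \emph{children} of a string $\sigma$ are $\sigma0$ and $\sigma1$, which are \emph{siblings}. We write $[\sigma]$ for the cylinder above $\sigma$, $[U]$ for the open set generated by a set of strings $U$, and $\mu$ for the uniform measure on $\cs$. We put $\mu(\mathcal X\mid\sigma)=2^{|\sigma|}\mu(\mathcal X\cap[\sigma])$. An open set is \emph{bounded} if its measure is less than $1$. A \emph{tail} of a sequence is obtained by deleting a finite prefix.

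\subsection{Randomness notions}

See \cite{DH,Nies09} for the standard facts recalled here. $\MLR^A$ is the class of sequences that are Martin-L\"of random relative to $A$. Its complement, which we denote by $\cN^A$, is closed under adding and deleting finite prefixes. A sequence is in $\WR^A$ (it is weakly $2$-random relative to $A$) if it avoids $\bigcap_n\mathcal T_n$ whenever the $\mathcal T_n$ are uniformly $A$-c.e.\ open sets with $\mu(\mathcal T_n)\to0$.

A \emph{supermartingale} is a function $d$ from strings to nonnegative rationals with $2d(\sigma)\geq d(\sigma0)+d(\sigma1)$. It is a \emph{martingale} if equality always holds. Ville's inequality says that, conditionally on $[\sigma]$, the probability that $d$ reaches $q$ at or after $\sigma$ is at most $d(\sigma)/q$. A \emph{partial} (super)martingale has a domain closed under prefixes and siblings, and satisfies the same relation where defined.

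\begin{defn}
$X$ is in $\CR^A$ (resp.\ $\PCR^A$) if no total (resp.\ partial) $A$-computable martingale is defined on all prefixes of $X$ and tends to infinity along $X$.
\end{defn}

By the savings trick, which preserves domains, one may replace ``tends to infinity'' by ``is unbounded''.

A \emph{selection rule} is a set $s$ of strings. It selects from $X$ the finite or infinite subsequence $s(X)$ made of the bits $X(n)$ with $X\uh n\in s$.

\begin{defn}
$X$ is in $\CS^A$ (it is Church stochastic relative to $A$) if, for each $A$-computable $s$, the sequence $s(X)$ is finite or has limiting frequency of zeros $1/2$. It is in $\UP^A$ (it is \emph{unpredictable} relative to $A$) if there is no $A$-computable $s$ with $s(X)=0^\omega$.
\end{defn}

For every $A$,
\[
\WR^A\subseteq\MLR^A\subseteq\PCR^A\subseteq\CR^A\subseteq\CS^A\subseteq\UP^A
\qquad\text{and}\qquad \MLR^A\neq\CR^A.
\]
Mises--Wald--Church stochasticity, defined with partial selection rules, lies between $\PCR^A$ and $\CS^A$. We omit the superscript when $A$ is computable.

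\subsection{Lowness and weak reducibilities: the state of the art}

For randomness notions $\mathscr R\subseteq\mathscr S$, put $\Low(\mathscr R,\mathscr S)=\{A:\mathscr R\subseteq\mathscr S^A\}$, $\Low(\mathscr R)=\Low(\mathscr R,\mathscr R)$ and $\High(\mathscr S,\mathscr R)=\{B:\mathscr S^B\subseteq\mathscr R\}$. Write $A\leq_\LR B$ for $\MLR^B\subseteq\MLR^A$, and $A\leq_\CR B$ for $\CR^B\subseteq\CR^A$.

Nies~\cite{Nies05,Nies09} proved that $\Low(\MLR)$, $\Low(\MLR,\CR)$ and $\Low(\WR,\CR)$ all equal the class of $K$-trivial sets, while $\Low(\CR)$ contains only the computable sets. Building on Ku\v cera~\cite{Kucera} and Kjos-Hanssen~\cite{KH07}, Bienvenu and Miller~\cite{BM} recast lowness and highness notions in terms of open covers. In particular, they showed that $A\leq_\CR B$ if and only if every $A$-winning open set is contained in a $B$-winning one (the definition is recalled in Section~\ref{sec:covers}).

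Nies asked whether $\leq_\CR$ implies $\leq_T$. Liu~\cite{Liu} answered negatively: for each noncomputable $A$ there is a $B\ngeq_T A$ with $\CR^B\subseteq\MLR^A$. Equivalence~\eqref{eq:main} says that every counterexample is of this kind.

Recently Kjos-Hanssen~\cite{KH26} used the separation of Kolmogorov--Loveland randomness from Martin-L\"of randomness~\cite{LM} to show that, for noncomputable $A$, some Kolmogorov--Loveland random sequence is not in $\CR^A$. This includes the fact that the sets in $\Low(\PCR,\CR)$ are computable. His proof, like that of Nies, shows that the oracle is both hyperimmune-free and $K$-trivial, hence $\Delta^0_2$. That route is not available with two oracles, because an oracle may have uncountably many $\leq_\LR$-predecessors~\cite{BLS}. We compute $A$ directly from the bets made by $B$.

The table lists the classes $\Low(\mathscr R,\mathscr S)$. The bold entries, which we have not found in the literature, are unrelativized cases of our results.

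\begin{center}
\small
\begin{tabular}{c|c|c|c|}
$\mathscr R\ \backslash\ \mathscr S$ & $\CR$ & $\CS$ & $\UP$\\ \hline
$\WR$ & $K$-trivial \cite{Nies09} & \textbf{\emph{K}-trivial} & \textbf{\emph{K}-trivial}\\
$\MLR$ & $K$-trivial \cite{Nies05} & \textbf{\emph{K}-trivial} & \textbf{\emph{K}-trivial}\\
$\PCR$ & computable \cite{KH26} & \textbf{computable} & \textbf{computable}\\
$\CR$ & computable \cite{Nies05} & \textbf{computable} & \textbf{computable}\\
$\CS$ & & \textbf{computable} & \textbf{computable}\\ \hline
\end{tabular}
\end{center}

As for highness, Franklin, Stephan and Yu~\cite{FSY} showed that $\High(\CR,\MLR)$ is a null class that contains all oracles of PA degree, and that each of its members computes a Martin-L\"of random sequence. Greenberg, Miller and Nies~\cite{GMN} proved that its members have the strong continuous covering property, and that this property does not imply PA degree. They asked whether either of the implications
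\[
\text{PA degree}\ \Longrightarrow\ \High(\CR,\MLR)\ \Longrightarrow\ \text{(strong) continuous covering}
\]
reverses. Liu~\cite{Liu} showed that the first does not. We show that the second does not.

\section{Escaping from open covers}\label{sec:covers}

A \emph{$B$-winning set} is an open set $\{X:(\exists n)\ d(X\uh n)\geq q\}$, where $d$ is a $B$-computable martingale and $q>d(\es)$ is rational. We use the following results. The numbering is that of the arXiv version of~\cite{BM}, and the first two are stated in relativized form.

\begin{thm}[Ku\v cera; Bienvenu and Miller]\label{thm:BM}\leavevmode\\
(i) If all tails of $X$ lie in one bounded $B$-c.e.\ open set, or if $X$ is an infinite concatenation of strings from a $B$-c.e.\ prefix-free set $U$ with $\mu([U])<1$, then $X\notin\MLR^B$ \cite[Theorem~2.1]{BM}.\\
(ii) If all tails of $X$ lie in one $B$-winning set, then $X\notin\CR^B$ \cite[Theorem~2.3]{BM}.\\
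(iii) If $B\in\High(\CR,\MLR)$, then every bounded c.e.\ open set is contained in a $B$-winning set \cite[Proposition~4.3]{BM}.
\end{thm}

\subsection{Two escape lemmas}

A \emph{$B$-potential} is a finite sum of partial $B$-computable supermartingales, each term being counted as $0$ where it is undefined. It is a total supermartingale, though it need not be $B$-computable.

\begin{lem}\label{lem:escape}
Suppose that $\CR^B\nsubseteq\MLR^A$. Let $\Phi$ be a $B$-potential, $\pi$ a string and $q>\Phi(\pi)$ a rational. Then some $X\in\cN^A$ extends $\pi$ and satisfies $\Phi(X\uh n)<q$ for all $n\geq|\pi|$.
\end{lem}

\begin{proof}
Let $S$ be the set of $\tau\succeq\pi$ such that $\Phi(\tau')<q$ whenever $\pi\preceq\tau'\preceq\tau$. Every string in $S$ has a child in $S$. Choose $\pi_1\in S$ at which the fewest terms of $\Phi$ are defined. Exactly these terms are defined at each $\tau\in S$ extending $\pi_1$, and hence at both children of such a $\tau$. So the function $\tau\mapsto\Phi(\pi_1\tau)$, stopped when $\pi_1\tau$ first leaves $S$, is a total $B$-computable supermartingale $g$. Set
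\[
d(\es)=g(\es),\qquad d(\tau i)=d(\tau)+\tfrac12\big(g(\tau i)-g(\tau(1-i))\big).
\]
Then $d$ is a $B$-computable martingale, $d(\es)<q$, and $d\geq g$ by induction.

If the lemma fails, then $\pi_1Y$ leaves $S$ for every $Y\in\cN^A$, so $d$ reaches $q$ along $Y$. Thus $\cN^A$ is contained in a $B$-winning set. As $\cN^A$ is closed under tails, Theorem~\ref{thm:BM}(ii) gives $\CR^B\subseteq\MLR^A$, a contradiction.
\end{proof}

\begin{lem}\label{lem:escape2}
Suppose that $A\nleq_\LR B$. Let $\cV$ be a $B$-c.e.\ open set, $\pi$ a string and $q>\mu(\cV\mid\pi)$ a rational. Then some $X\in\cN^A$ extends $\pi$ and satisfies $\mu(\cV\mid X\uh n)\leq q$ for all $n\geq|\pi|$.
\end{lem}

\begin{proof}
The set $\{Y:(\exists n)\ \mu(\cV\mid\pi(Y\uh n))>q\}$ is $B$-c.e.\ open, and it is bounded by Ville's inequality. By Theorem~\ref{thm:BM}(i) it misses some $Y\in\cN^A$. Take $X=\pi Y$.
\end{proof}

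\subsection{The selection rule}

For $k\in\N$ put
\[
\eta_k=2^{-k-4},\qquad m_k=4k+14,\qquad p_k=2^{-m_k},\qquad h_k=2^{-2k-5}.
\]
Since $k+1\leq2^k$, we have
\begin{equation}\label{eq:const}
h_k^2=16p_k,\qquad 2p_k\leq\eta_k,\qquad p_k+(k+1)h_k\leq\eta_k .
\end{equation}

Fix an oracle $A$. Let $\cU_k$ be level $m_k+2$ of a universal Martin-L\"of test relative to $A$, so that $\cN^A\subseteq\cU_k$ and $\mu(\cU_k)\leq p_k/4$. Let $L$ be the set of squares of the integers whose binary expansion is $1(A\uh n)$ for some $n$. Then $L$ is infinite and $A$-computable. As with Dekker's introreducible sets, any enumeration of an infinite subset of $L$ computes $A$.

For $k\in\N$ and a string $\rho$, let $U_{k,\rho}$ be the set of minimal nonempty $\sigma$ such that $|\rho\sigma|\in L$ and $\sigma$ extends a string enumerated into $\cU_k$ within $|\rho\sigma|$ steps. These sets are prefix-free and uniformly $A$-computable, and $[U_{k,\rho}]=\cU_k$.

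\begin{defn}
We classify all strings by recursion. The empty string is a \emph{start node} of rank $0$. Let $\rho$ be a start node of rank $k$.
\begin{itemize}
\item The strings $\rho\pi$, where no proper prefix of $\pi$ is in $U_{k,\rho}$, are \emph{waiting nodes} of rank $k$. Those with $\pi\in U_{k,\rho}$ are called \emph{triggers}.
\item If $\tau$ is such a trigger, the strings $\tau0^l$ for $1\leq l\leq m_k$ have rank $k$ and are not waiting. The last of them, $\tau0^{m_k}$, is a \emph{selection node}.
\item The strings $\tau0^l1$ for $0\leq l<m_k$ are start nodes of rank $k$. The children of $\tau0^{m_k}$ are start nodes of rank $k+1$.
\end{itemize}
The rule $s_A$ is the set of all selection nodes.
\end{defn}

So the rule waits until the current tail enters $\cU_k$. If the next $m_k$ bits are zeros it selects the following bit, and otherwise it starts waiting again. It is $A$-computable, and the rank of a string is the number of bits selected from it. Three properties are immediate.

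\medskip\noindent
(S1) The length of every trigger is in $L$.\\
(S2) If a waiting node is not a trigger, both its children are waiting nodes of the same rank.\\
(S3) If $X\in\cN^A$ extends a waiting node $\pi$, then $X$ extends a trigger $\tau\succeq\pi$ of the same rank.

\section{The main lemma}\label{sec:main}

The main lemma of~\cite{BM} appends a block to a string while keeping it out of a given open set. Ours also appends a prescribed bit at a place chosen by $A$. The idea is to move to a node where the opponent's capital is almost minimal. Above such a node he cannot afford a large bet while the rule is waiting, so any large bet that he does make reveals an element of $L$.

To treat several partial martingales at once we use a concave function. Let $\varphi(x)=x-x^2/4$ for $0\leq x\leq2$, and $\varphi(x)=1$ for $x\geq2$. This function is concave, nondecreasing and $1$-Lipschitz, with $\varphi(0)=0$ and $\varphi(1)=3/4$. Moreover
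\begin{equation}\label{eq:phi}
\varphi(x)-\tfrac12\big(\varphi(x+y)+\varphi(x-y)\big)=y^2/4\qquad\text{for }|y|\leq x\leq1.
\end{equation}
Given partial $B$-computable martingales $f_0,\dots,f_k$, their \emph{associated potential} is
\[
\Phi(\tau)=\sum_{\substack{j\leq k\\ f_j(\tau)\text{ defined}}}\big(\eta_j+\varphi(f_j(\tau))\big).
\]
By concavity it is a $B$-potential.

\begin{lem}\label{lem:main}
Suppose that $A\nleq_T B$ and $\CR^B\nsubseteq\MLR^A$. Let $\Phi$ be the potential associated with partial $B$-computable martingales $f_0,\dots,f_k$. Let $\rho_0$ be a start node of rank $k$ with $\Phi(\rho_0)\leq1/2$, and let $i\in\{0,1\}$. Then there is a selection node $\xi\succeq\rho_0$ of rank $k$ such that
\[
\Phi(\xi i)<\Phi(\rho_0)+\eta_k .
\]
\end{lem}

\begin{proof}
Write $\eta,m,p,h$ for $\eta_k,m_k,p_k,h_k$. In this proof, start nodes, waiting nodes, triggers and selection nodes are understood to have rank $k$ and to extend $\rho_0$. Assume that the lemma fails. We will compute $A$ from $B$.

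Approximating the infimum of $\Phi$ over the start nodes, choose a rational $c\geq0$ and a start node $\rho$ such that
\[
\Phi\geq c\ \text{ at every start node},\qquad \Phi(\rho)<c+p^2/2 .
\]
Then $c\leq\Phi(\rho_0)\leq1/2$. By our assumption, $\Phi(\xi i)\geq c+\eta$ for every selection node $\xi$.

Call a string $\tau$ \emph{loud} if, for some $j$, $f_j(\tau0)$ is defined and $|f_j(\tau0)-f_j(\tau)|>h$. Call it \emph{fatal} if some $f_j$ is defined at $\tau$ but not at its children. For a string $\tau$ with $\Phi(\tau)<c+p$ we have the following.

\medskip\noindent
(a) If $\tau$ is loud or fatal, then $\Phi<c-p$ at some child of $\tau$.\\
(b) If $\tau$ is not loud, then $\Phi<c+\eta$ at both children. If in addition $\tau$ is fatal, then $\Phi<c$ at both children.
\medskip

To see (a), note that $\Phi(\tau)<3/4$, so each $f_j(\tau)$ that is defined is less than $1$. Compare each term of $\Phi$ at $\tau$ with its average over the two children. No term increases. A term witnessing loudness drops by more than $h^2/4=4p$, by~\eqref{eq:phi}, and a term that becomes undefined drops by at least $\eta_j\geq\eta\geq2p$. For (b), on passing to either child each term increases by at most $h$, and a term that becomes undefined loses at least $\eta$. Now apply the last inequality in~\eqref{eq:const}.

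It follows from (b) that
\begin{equation}\label{eq:loud}
\text{every selection node $\xi$ with $\Phi(\xi)<c+p$ is loud.}
\end{equation}

\emph{Step 1: $\Phi\geq c-p$ at every waiting node.} Let $\tau$ be a trigger. The strings $\tau0^l1$ with $l<m$ are start nodes, so the supermartingale inequality gives
\begin{equation}\label{eq:marker}
\Phi(\tau)\geq(1-2^{-l})\,c+2^{-l}\,\Phi(\tau0^l)\qquad(0\leq l\leq m).
\end{equation}
Taking $l=m$ yields $\Phi(\tau)\geq(1-p)c\geq c-p$. If some waiting node had $\Phi<c-p$, then Lemma~\ref{lem:escape} and (S3) would give a trigger with $\Phi<c-p$. This proves the claim. Together with (a) and (S2), it shows that
\begin{equation}\label{eq:quiet}
\text{a waiting node with $\Phi<c+p$ that is loud or fatal must be a trigger.}
\end{equation}

\emph{Step 2: many triggers are cheap to reach.} Let
\[
D=\{\rho\sigma:\ \sigma\in U_{k,\rho}\text{ and }\Phi(\rho\pi)<c+p^2\text{ for all }\pi\preceq\sigma\}.
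\]
We claim that $D$ is infinite. Otherwise $\Phi'(\tau)=\Phi(\tau)+2p\,\mu([D]\mid\tau)$ is a $B$-potential. Since $\mu([D]\mid\rho)\leq\mu(\cU_k)\leq p/4$, we have $\Phi'(\rho)<c+p^2$. By Lemma~\ref{lem:escape} there is an $X\in\cN^A$ extending $\rho$ along which $\Phi'<c+p^2$ from $\rho$ on. This $X$ extends $\tau=\rho\sigma$ for some $\sigma\in U_{k,\rho}$, and $\tau\in D$ because $\Phi\leq\Phi'$. But then Step~1 gives $\Phi'(\tau)\geq(c-p)+2p>c+p^2$, a contradiction.

\medskip
\emph{Step 3: computing $A$.} Let $I$ be the set of $j\leq k$ such that $f_j(\rho)$ is defined. Let $E$ be the set of $\zeta\succeq\rho$ such that
\begin{itemize}
\item $f_j(\zeta)$ is defined for all $j\in I$;
\item $\Phi(\tau)<c+p$ whenever $\rho\preceq\tau\preceq\zeta$;
\item $\zeta$ is loud, and no $\tau$ with $\rho\preceq\tau\prec\zeta$ is loud.
\end{itemize}
The set $E$ is $B$-c.e. Indeed, once the first condition has been verified, $B$ can compute $\Phi$ between $\rho$ and $\zeta$ and decide loudness strictly before $\zeta$. Loudness of $\zeta$ itself is a $B$-c.e.\ condition.

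Let $\zeta\in E$. By~\eqref{eq:loud}, $\zeta$ does not properly extend a selection node, so it has rank $k$. By~\eqref{eq:quiet}, if it is waiting then it is a trigger. Hence $\zeta=\tau0^l$ for some trigger $\tau$ and some $l\leq m$.

Conversely, let $\tau\in D$. By~\eqref{eq:quiet}, no $\tau'$ with $\rho\preceq\tau'\prec\tau$ is loud or fatal. By~\eqref{eq:marker},
\[
\Phi(\tau0^l)<c+2^lp^2\leq c+p\qquad(0\leq l\leq m).
\]
So $\tau0^m$ is loud, by~\eqref{eq:loud}. Let $l$ be least such that $\tau0^l$ is loud. No $\tau0^{l'}$ with $l'<l$ is fatal, since otherwise (b) would give $\Phi<c$ at the start node $\tau0^{l'}1$. Therefore $\tau0^l\in E$. As $D$ is infinite and prefix-free, $E$ is infinite.

By (S1), the length of each $\zeta\in E$ exceeds an element of $L$ by at most $m$. When $\zeta$ is long enough, this element is the largest square not exceeding $|\zeta|$. So $B$ enumerates an infinite subset of $L$, and $A\leq_T B$. This is the desired contradiction.
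\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Weak reducibilities}\label{ssec:red}

\begin{thm}\label{thm:main}
For all $A,B\in\cs$, the following are equivalent.\\
(i) $A\leq_T B$ or $\CR^B\subseteq\MLR^A$.\\
(ii) $\CR^B\subseteq\CR^A$.\\
(iii) $\PCR^B\subseteq\PCR^A$.\\
(iv) $\PCR^B\subseteq\UP^A$.\\
(v) Some $Z\in\cs$ is not of the form $s_A(X)$ with $X\in\PCR^B$.
\end{thm}

\begin{proof}
The inclusions between the randomness notions show that (i) implies (ii) and (iii), and that each of these implies (iv). For $(iv)\Rightarrow(v)$ take $Z=0^\omega$.

$(v)\Rightarrow(i)$. Suppose that (i) fails, and let $Z\in\cs$. List, noneffectively, all partial $B$-computable martingales as $e_0,e_1,\dots$. We choose positive rational multiples $f_k$ of $e_k$ and start nodes $\rho_0\prec\rho_1\prec\cdots$, with $\rho_k$ of rank $k$. Writing $\Phi_k$ for the potential associated with $f_0,\dots,f_k$, and $\Phi_{-1}=0$, we maintain
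\[
\Phi_{k-1}(\rho_k)\leq3\sum_{j<k}\eta_j<3/8 .
\]
Let $\rho_0=\es$. Given $\rho_k$, scale $e_k$ so that $f_k(\rho_k)\leq\eta_k$ if this value is defined. Then $\Phi_k(\rho_k)\leq\Phi_{k-1}(\rho_k)+2\eta_k\leq1/2$. Lemma~\ref{lem:main} with $i=Z(k)$ provides a selection node $\xi$, and $\rho_{k+1}=\xi Z(k)$ satisfies the required bound.

Let $X=\bigcup_k\rho_k$. Then $s_A(X)=Z$. If $e_j$ is defined along $X$, then $\varphi(f_j(\rho_k))<3/8$, and so $f_j(\rho_k)<1$, for all $k>j$. Thus $e_j$ does not tend to infinity along $X$. Hence $X\in\PCR^B$, and (v) fails.
\end{proof}

Neither alternative in (i) can be dropped. The second fails when $A=B$, and the first fails in Liu's examples~\cite{Liu}. For most $B$, however, Nies's question has a positive answer.

\begin{cor}\label{cor:turing}
If $B\notin\High(\CR,\MLR)$, then for every $A$ we have $A\leq_\CR B$ if and only if $A\leq_T B$. This applies to almost every $B$, and to every $B$ that computes no Martin-L\"of random sequence. On the c.e.\ sets, $\leq_\CR$ coincides with $\leq_T$.
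\end{cor}

\begin{proof}
Since $\MLR^A\subseteq\MLR$, the second alternative in Theorem~\ref{thm:main}(i) implies $B\in\High(\CR,\MLR)$. The next assertion follows from the results of~\cite{FSY} quoted in the introduction. For the last one, an incomplete c.e.\ set computes no Martin-L\"of random sequence (by Arslanov's completeness criterion; see~\cite{Nies09}), while a complete one computes every c.e.\ set.
\end{proof}

\subsection{Lowness notions}\label{ssec:low}

Although $\leq_\CR$ and $\leq_T$ differ, they have the same degrees. The same holds throughout the interval from $\PCR$ to $\UP$.

\begin{thm}\label{thm:degrees}
Suppose that $\mathscr R^A$ depends only on the Turing degree of $A$, and that $\PCR^A\subseteq\mathscr R^A\subseteq\UP^A$ for all $A$. Then
\[
\mathscr R^A=\mathscr R^B\quad\Longleftrightarrow\quad A\equiv_T B.
\]
This covers partial computable randomness, computable randomness, Mises--Wald--Church stochasticity and Church stochasticity. Moreover, if $\mathscr R\subseteq\mathscr S$ are two such notions, then $\Low(\mathscr R,\mathscr S)$ is the class of computable sets.
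\end{thm}

\begin{proof}
If $\mathscr R^A=\mathscr R^B$, then Theorem~\ref{thm:main}(iv) holds for $(A,B)$ and for $(B,A)$. By (ii), $\CR^A=\CR^B$. If $A\nleq_T B$, then (i) gives $\CR^A=\CR^B\subseteq\MLR^A$, which is false. So $A\leq_T B$, and symmetrically $B\leq_T A$. The converse holds by hypothesis.

If $A\in\Low(\mathscr R,\mathscr S)$, then $\PCR\subseteq\UP^A$. Since $\CR\nsubseteq\MLR$, Theorem~\ref{thm:main} with $B=\emptyset$ shows that $A$ is computable. Computable sets clearly belong to $\Low(\mathscr R,\mathscr S)$.
\end{proof}

\subsection{Lowness for weak $2$-randomness}\label{ssec:w2r}

For Martin-L\"of tests the rule $s_A$ is easier to steer, because the Lebesgue density theorem lets us reduce the opponent's capital while we wait. The argument combines the construction in \cite[Lemma~3.1]{BM} with the idea, used by Day and Miller~\cite{DM}, of coding through the places where a random sequence enters a test relative to $A$.

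\begin{thm}\label{thm:w2r}
For all $A,B\in\cs$, the following are equivalent.\\
(i) $A\leq_\LR B$.\\
(ii) $\WR^B\subseteq\UP^A$.\\
(iii) Some $Z\in\cs$ is not of the form $s_A(X)$ with $X\in\WR^B$.
\end{thm}

\begin{proof}
Only $(iii)\Rightarrow(i)$ needs proof. Suppose that $A\nleq_\LR B$, and let $Z\in\cs$. List the tests that define $\WR^B$. We build start nodes $\rho_k$ of rank $k$ and increasing $B$-c.e.\ open sets $\cV_k$ with $\mu(\cV_k\mid\rho_k)<1/2$. Begin with $\rho_0=\es$ and $\cV_0=\emptyset$.

At step $k$, obtain $\cV_{k+1}$ by adding to $\cV_k$ a level of the $k$-th test so small that $\mu(\cV_{k+1}\mid\rho_k)<1/2$. The set of $Y\notin\cU_k$ with $\rho_kY\notin\cV_{k+1}$ has positive measure. By the density theorem, one such $Y$ has a prefix $\pi$ with $\mu(\cV_{k+1}\mid\rho_k\pi)<p_k/8$. Since $Y\notin\cU_k$, the string $\rho_k\pi$ is a waiting node of rank $k$. By Lemma~\ref{lem:escape2} and (S3), it extends to a trigger $\tau$ of rank $k$ with $\mu(\cV_{k+1}\mid\tau)\leq p_k/8$. Put $\rho_{k+1}=\tau0^{m_k}Z(k)$. Then
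\[
\mu(\cV_{k+1}\mid\rho_{k+1})\leq2^{m_k+1}p_k/8=1/4 .
\]
Let $X=\bigcup_k\rho_k$, so that $s_A(X)=Z$. For $n\geq k$, the cylinder $[\rho_n]$ is not contained in the open set $\cV_k$. Hence $X$ avoids every $\cV_k$, and $X\in\WR^B$.
\end{proof}

Taking $B=\emptyset$, and recalling that the sets in $\Low(\MLR)$ are the $K$-trivial sets~\cite{Nies05}, we obtain the following. It contains \cite[Theorem~5.2 and Corollary~4.3(i),(ii)]{BM}.

\begin{cor}
If $\WR\subseteq\mathscr R\subseteq\MLR$, and $\MLR^A\subseteq\mathscr S^A\subseteq\UP^A$ for all $A$, then $\Low(\mathscr R,\mathscr S)$ is the class of $K$-trivial sets.
\end{cor}

\section{Highness notions and the continuous covering property}\label{sec:high}

It remains to examine the second alternative in~\eqref{eq:main}, whose basic case is $B\in\High(\CR,\MLR)$. Following~\cite{GMN}, an oracle has the \emph{strong continuous covering property} if, for every computable tree whose set of paths has positive measure, it computes a nonempty subtree whose paths have positive measure above each of its nodes. The \emph{continuous covering property} asks only for a subtree of positive measure without dead ends.

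\begin{thm}\label{thm:sep}
There is an oracle with the strong continuous covering property that is not in $\High(\CR,\MLR)$.
\end{thm}

The oracle will itself be a tree. The idea of forcing with $\Pi^0_1$ classes of trees closed under subtrees comes from~\cite{GMN}, and the classes $Q_C$ below resemble those used by Liu~\cite{Liu}. The feature of martingales that we exploit is that they must divide their capital among regions before learning what is to be covered in each.

\subsection{Trees and conditions}

From now on, a \emph{tree} is a nonempty prefix-closed set of strings without dead ends. Trees form a $\Pi^0_1$ class in the compact space of sets of strings. For a tree $T$, we write $[T]$ for its set of paths. We call $T$ \emph{positive} if $\mu([T]\mid\sigma)>0$ for all $\sigma\in T$. If $\mathcal X$ is closed and $\mu(\mathcal X)>0$, then $\core(\mathcal X)=\{\sigma:\mu(\mathcal X\mid\sigma)>0\}$ is a positive tree whose paths form a subset of $\mathcal X$ of the same measure.

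A \emph{stem} of height $n$ is the set $T\uh n$ of strings of length at most $n$ in some tree $T$, and we then say that $T$ \emph{extends} it. Extension between stems is defined in the same way. The \emph{leaves} of a stem $u$ are its longest strings, and $[u]$ is the union of their cylinders. A computation with oracle $u$ may query only strings of length at most the height of $u$. If $T$ is a tree or a stem extending the stem $t$, put
\[
\delta_t(T)=\max\{1-\mu([T]\mid\rho):\ \rho\text{ a leaf of }t\}.
\]
For rational $\gamma$, the property $\delta_t(T)\leq\gamma$ of a tree $T$ is $\Pi^0_1$. A \emph{$t$-class} is a $\Pi^0_1$ class of trees extending $t$ that is closed under passing to subtrees extending $t$.

\begin{defn}
A \emph{condition} is a triple $(t,Q,\varepsilon)$, where $t$ is a stem, $Q$ is a $t$-class, $\varepsilon\in(0,1/7)$ is rational, and some $T\in Q$ has $\delta_t(T)\leq\varepsilon$. Its \emph{candidates} are the $T\in Q$ with $\delta_t(T)\leq7\varepsilon$. One condition \emph{refines} another if its stem is higher and its candidates are among those of the other.
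\end{defn}

\begin{lem}\label{lem:refine}
Let $(t,Q,\varepsilon)$ be a condition and $Q'\subseteq Q$ a $t$-class. Let $T\in Q'$ be positive, with $\delta_t(T)<\gamma\leq7\varepsilon$, and let $u$ be a stem that $T$ extends. Then the condition has a refinement all of whose candidates $G$ lie in $Q'$, extend $u$ and satisfy $\delta_t(G)\leq\gamma$.
\end{lem}

\begin{proof}
We may assume that $u$ extends $t$. Choose a rational $\varepsilon^*\in(0,1/7)$ with
\[
(1-7\varepsilon^*)^2(1-\delta_t(T))\geq1-\gamma .
\]
Let $t^*$ be the stem whose leaves are the strings $\rho$ of length $N$ with $\mu([T]\mid\rho)\geq1-\varepsilon^*$. By the density theorem, $\mu([T]\setminus[t^*])\to0$ as $N\to\infty$. So we can fix $N$ greater than the height of $u$ such that
\[
\mu([t^*]\mid\sigma)\geq(1-7\varepsilon^*)\,\mu([T]\mid\sigma)>0\qquad\text{for all }\sigma\in u.
\]
In particular $t^*$ extends $u$. Let $Q^*$ consist of the members of $Q'$ that extend $t^*$. The tree $\core([T]\cap[t^*])$ shows that $(t^*,Q^*,\varepsilon^*)$ is a condition. For a candidate $G$ and a leaf $\rho$ of $t$, we have $\mu([G]\mid\rho)\geq(1-7\varepsilon^*)\mu([t^*]\mid\rho)\geq1-\gamma$.
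\end{proof}

Fix a nonprincipal ultrafilter on $\N$. Below, $\lim_m$ and ``almost all $m$'' refer to it. The \emph{limit} of a sequence of trees $(S_m)$ is
\[
S=\{\sigma:\ \lim\nolimits_m\mu([S_m]\cap[\sigma])>0\}.
\]

\begin{lem}\label{lem:limit}
Let $Q$ be a $t$-class, and let $S_m\in Q$ satisfy $\delta_t(S_m)\leq\varepsilon<1$ for all $m$. Then their limit $S$ is a positive tree in $Q$, with $\delta_t(S)\leq\varepsilon$. Moreover
\[
\mu([S])\geq\lim\nolimits_m\mu([S_m])\qquad\text{and}\qquad\lim\nolimits_m\mu([S_m]\setminus[S])=0 .
\]
\end{lem}

\begin{proof}
The formula $\nu([\sigma])=\lim_m\mu([S_m]\cap[\sigma])$ defines a measure $\nu\leq\mu$ with support $[S]$. So $\mu([S]\cap[\sigma])\geq\nu([\sigma])$ for all $\sigma$. It follows that $S$ is a positive tree extending $t$, that $\delta_t(S)\leq\varepsilon$, and that the displayed inequality holds.

For each $N$ at least the height of $t$, we have $S\uh N\subseteq S_m$ for almost all $m$. Pruning such an $S_m$ gives a member of $Q$ that extends $S\uh N$. Since $Q$ is closed, $S\in Q$. Finally, $\lim_m\mu([S_m]\setminus[S\uh N])=0$ for each $N$, and $\mu([S\uh N]\setminus[S])\to0$ as $N\to\infty$.
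\end{proof}

\subsection{Defeating one martingale}

Let $e$ be an index for a tuple $(t,Q,\varepsilon,\Gamma)$, where $t$ is a stem, $Q$ is a $\Pi^0_1$ class of trees, $\varepsilon$ is rational and $\Gamma$ is a Turing functional from strings to rationals. For a finite set $C$ of strings, let $Q_C$ be the class of $T\in Q$ for which there is \emph{no} stem $u\subseteq T$ extending $t$ such that
\[
\delta_t(u)\leq5\varepsilon\qquad\text{and}\qquad\Gamma^u(\sigma)\!\downarrow\;<1\text{ for some }\sigma\in C.
\]
This class is $\Pi^0_1$, uniformly in $e$ and $C$. It is a $t$-class if $Q$ is, and $Q_{C\cup C'}=Q_C\cap Q_{C'}$.

For each $e$, search for a finite $C$ with $\mu([C])\leq2^{-e-2}$ such that no $T\in Q_C$ has $\delta_t(T)\leq\varepsilon$. By compactness this is a $\Sigma^0_1$ search. Call the first set found $C_e$, if there is one. Then $\cW=\bigcup_e[C_e]$ is a bounded c.e.\ open set.

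\begin{lem}\label{lem:defeat}
Let $\Gamma$ be a functional and $r\in(0,1)$ a rational. Every condition has a refinement none of whose candidates $G$ has the following property:
\begin{equation}\tag{$*$}
\Gamma^G\text{ is a martingale, }\ \Gamma^G(\es)\leq r,\ \text{ and }\ \Gamma^G(\sigma)\geq1\text{ whenever }[\sigma]\subseteq\cW.
\end{equation}
\end{lem}

\begin{proof}
Let the condition be $(t,Q,\varepsilon)$, let $H$ be the height of $t$, and let $e$ be an index for $(t,Q,\varepsilon,\Gamma)$.

Suppose first that $C_e$ is defined. Take $T\in Q$ with $\delta_t(T)\leq\varepsilon$. Passing to its core, we may assume that $T$ is positive. Since $T\notin Q_{C_e}$, there is a stem $u\subseteq T$ extending $t$ with $\delta_t(u)\leq5\varepsilon$ and $\Gamma^u(\sigma)<1$ for some $\sigma\in C_e$. The tree $\core([T]\cap[u])$ is in $Q$, extends $u$, and has $\delta_t\leq6\varepsilon$. Lemma~\ref{lem:refine} with $\gamma=7\varepsilon$ gives the required refinement.

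Suppose now that $C_e$ is undefined, and put $b=e+2$. Choose in turn
\begin{itemize}
\item a rational $r'$ with $r<r'<1$;
\item an integer $k\geq1$ with $1-(1-2^{-b})^k>r'$, and set $\beta=\varepsilon2^{-H}/k$;
\item a power of two $J=2^n$ with $(1-r/r')J\beta>2$.
\end{itemize}
Let $R_1,\dots,R_J$ be the strings of length $n$. For $m\in\N$, let $C_{j,m}$ be the set of strings of length $n+(m+1)b$ that extend $R_j$ and end in $0^b$. For fixed $j$, conditionally on $[R_j]$, the events $[C_{j,m}]$ are independent and have probability $2^{-b}$.

For every tuple $(m_1,\dots,m_J)$, the set $C=\bigcup_jC_{j,m_j}$ satisfies $\mu([C])=2^{-b}$. As the search for $C_e$ failed, we can choose $T(m_1,\dots,m_J)\in Q_C$ with $\delta_t\leq\varepsilon$. By downward induction on $j$, let $T(m_1,\dots,m_{j-1})$ be the limit of the trees $T(m_1,\dots,m_{j-1},m)$. By Lemma~\ref{lem:limit}, all these trees lie in $Q$ and have $\delta_t\leq\varepsilon$, and
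\[
T(m_1,\dots,m_j)\in Q_{C_{j,m_j}}\qquad(1\leq j\leq J).
\]
Let $T_0$ be the positive tree attached to the empty tuple.

\medskip
\emph{Step 1: making $\Gamma$ divide its capital.} Let $Q'$ be the $t$-class of those $T\in Q$ that contain no stem $u$ extending $t$ such that $\delta_t(u)\leq2\varepsilon$ and $\Gamma^u$ converges on all strings of length at most $n$. If $T_0\in Q'$, apply Lemma~\ref{lem:refine} to $Q'$ and $T_0$ with $\gamma=2\varepsilon$. Then $\Gamma^G$ is partial for every candidate $G$, and we are done.

Otherwise, fix such a stem $u\subseteq T_0$. If the values of $\Gamma^u$ up to length $n$ are not those of a martingale with initial value at most $r$, apply Lemma~\ref{lem:refine} to $\core([T_0]\cap[u])$, which extends $u$ and has $\delta_t\leq3\varepsilon$. Again we are done. So we may assume, by Markov's inequality, that
\[
F=\{j:\ \Gamma^u(R_j)\leq r'\}\quad\text{satisfies}\quad|F|\geq(1-r/r')J>2/\beta .
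\]

\emph{Step 2: finding a cheap region.} Choose $m_1,\dots,m_J$ successively, writing
\[
x_j=\mu([T(m_1,\dots,m_j)]),\qquad a_j=\lim\nolimits_m\mu([T(m_1,\dots,m_{j-1},m)]),
\]
in such a way that $u\subseteq T(m_1,\dots,m_j)$ and $x_j\leq a_j+1/J$. At each step almost all values of $m_j$ will do. The numbers $x_{j-1}-a_j$ are nonnegative by Lemma~\ref{lem:limit}, and their sum is at most $x_0-x_J+1\leq2$. Hence $x_{j-1}-a_j<\beta$ for some $j\in F$.

Fix this $j$, and put $S=T(m_1,\dots,m_{j-1})$ and $S_m=T(m_1,\dots,m_{j-1},m)$. By Lemma~\ref{lem:limit}, $\lim_m\mu([S]\setminus[S_m])=x_{j-1}-a_j<\beta$. Also $u\subseteq S$. So there are $\alpha>0$ and an infinite set $M\subseteq\N$ such that, for all $m\in M$ and all leaves $\rho$ of $u$,
\[
\mu([S]\setminus[S_m])<\beta\qquad\text{and}\qquad\mu([S_m]\cap[\rho])\geq\alpha .
\]

\emph{Step 3: overloading that region.} For $m\in M$, consider the product $\prod_\rho([S_m]\cap[\rho])$ over the leaves of $u$. The product measures of these sets are bounded away from $0$, so the points belonging to infinitely many of them form a set of positive measure. There are only countably many $k$-element subsets of $M$. Hence there are distinct $l_1,\dots,l_k\in M$ such that $\bigcap_i[S_{l_i}]$ has positive measure above every leaf of $u$. Put
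\[
T^*=\core\Big([u]\cap\bigcap_i[S_{l_i}]\Big),\qquad C=\bigcup_iC_{j,l_i}.
\]
The tree $T^*$ extends $u$ and is a subtree of each $S_{l_i}\in Q_{C_{j,l_i}}$, so $T^*\in Q_C$. Moreover
\[
\delta_t(T^*)\leq\delta_t(u)+\delta_t(S)+2^Hk\beta\leq4\varepsilon .
\]
Apply Lemma~\ref{lem:refine} to $Q_C$, $T^*$ and $u$ with $\gamma=5\varepsilon$. Let $G$ be a candidate, and suppose that $\Gamma^G$ is a martingale. For all $N\geq H$ we have $\delta_t(G\uh N)\leq5\varepsilon$. Since $G\in Q_C$, it follows that $\Gamma^G\geq1$ on $C$. Ville's inequality now gives
\[
\Gamma^G(R_j)\geq\mu([C]\mid R_j)=1-(1-2^{-b})^k>r' .
\]
But $G$ extends $u$ and $j\in F$, so $\Gamma^G(R_j)\leq r'$. Thus no candidate satisfies $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $P\subseteq\MLR$ be a $\Pi^0_1$ class of measure at least $7/8$. Start from the condition with $t=\{\es\}$, $Q=\{T:[T]\subseteq P\}$ and $\varepsilon=1/8$. Refine it repeatedly by Lemma~\ref{lem:defeat}, treating every pair $(\Gamma,r)$. By compactness some tree $G$ is a candidate of all these conditions. The stems grow in height, and $[G]$ has positive measure above each of their leaves, so $G$ is positive. Also $[G]\subseteq\MLR$.

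The covering property follows by Ku\v cera's argument, as in \cite{GMN,BW}. Take a computable prefix-closed set $V$ whose paths have positive measure, and let $U$ be the set of minimal strings outside $V$. If every $\sigma\in G$ had an extension $\sigma\tau\in G$ with $\tau\in U$, then some path of $G$ would be an infinite concatenation of strings from $U$. This contradicts Theorem~\ref{thm:BM}(i). So for some $\sigma\in G$, the positive $G$-computable tree $\{\tau:\sigma\tau\in G\}$ is contained in $V$.

Suppose that $G\in\High(\CR,\MLR)$. By Theorem~\ref{thm:BM}(iii), $\cW$ is contained in a $G$-winning set. Scale its martingale so that the threshold is $1$, and stop it when it reaches the threshold. The result is a $G$-computable martingale $d$ with $d(\es)<1$. By Ville's inequality, $d(\sigma)\geq1$ whenever $[\sigma]\subseteq\cW$. So $(*)$ holds for some $\Gamma$ and $r$, a contradiction.
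\end{proof}

By Corollary~\ref{cor:turing}, $\leq_\CR$ and $\leq_T$ agree below this $G$, although it has the strong continuous covering property. By Theorem~\ref{thm:sep} and Liu's theorem, $\High(\CR,\MLR)$ lies strictly between that property and PA degree. We do not have a description of this class that avoids martingales, and we do not know whether Theorem~\ref{thm:main} remains true with Kolmogorov--Loveland randomness in place of $\PCR$.

\end{document}
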